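\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{A short proof of the degree sequence bounds for the independence number of sparse graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bounds of Dutta, Mubayi and Subramanian \cite{DMS} on the independence number of $K_r$-free graphs and linear $k$-uniform hypergraphs with a given degree sequence. One extremal choice replaces their random orderings, inclusion-exclusion and binomial identities. The logarithmic bounds that they quote are proved here as well; in particular, an induction on the number of vertices replaces the theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi. We also derive their exact formula for backward edges from a one-step recursion.
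\end{abstract}

\section{Introduction}

A hypergraph $H=(V,E)$ consists of a finite set $V$ and a family $E$ of subsets of $V$, each of size at least $2$. It is \emph{$k$-uniform} if all edges have size $k$, and we then write $t=k-1$; graphs are the case $t=1$. The independence number $\alpha(H)$ is the largest size of a vertex set containing no edge, and the degree $d(v)$ is the number of edges through $v$. For $S\subseteq V$, the edges inside $S$ form the induced subhypergraph $H[S]$, and $m(S)$ is their number. A hypergraph is \emph{linear} if any two edges share at most one vertex. A \emph{triangle} in a linear hypergraph is a set of three edges that meet pairwise in three distinct vertices, its \emph{corners}. Logarithms are natural unless a base is shown.

By Tur\'an's theorem, a graph with $n$ vertices and average degree $D$ has an independent set of size at least $n/(D+1)$. Caro \cite{Caro} and Wei \cite{Wei} refined this to $\sum_v 1/(d(v)+1)$. For $k$-uniform hypergraphs, Spencer \cite{Sp} obtained $\Omega(n/D^{1/t})$, and the corresponding refinement is the following.

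\begin{theorem}[Caro--Tuza \cite{CT}]\label{ct}
For each $k\ge3$ there is $c>0$ such that every $k$-uniform hypergraph $H$ satisfies
$\alpha(H)\ge c\sum_{v}(d(v)+1)^{-1/t}$.
\end{theorem}

Dutta, Mubayi and Subramanian \cite{DMS} answered questions of Caro and Tuza by gaining a logarithmic factor in these sums under local sparsity. Their main result consists of Theorems \ref{tf}, \ref{kr} and \ref{lin} below, and the purpose of this paper is to simplify its proof. The only outside combinatorial result we use is the Erd\H{o}s--Szekeres bound on Ramsey numbers. Our statements omit the value $\epsilon=0$ and very small $D$, where the bounds printed in \cite{DMS} are false or vacuous (see Section \ref{sec:end}).

\subsection{$K_r$-free graphs}

Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and Shearer \cite{Sh83} showed that triangle-free graphs have independence number $\Omega(n\log D/D)$. For $K_r$-free graphs, Shearer \cite{Sh95} came within a factor $\log\log D$ of this. The degree sequence versions are as follows.

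\begin{theorem}[\cite{DMS}]\label{tf}
For each $\epsilon\in(0,1)$ there is $c>0$ such that every triangle-free graph $G$ of average degree $D\ge1$ satisfies
\[
\alpha(G)\ge c\,(\log D)\sum_{v}\frac1{\max\{D^\epsilon,d(v)\}}.
\]
\end{theorem}

\begin{theorem}[\cite{DMS}]\label{kr}
For each $\epsilon\in(0,1)$ and $r\ge4$ there is $c>0$ such that every $K_r$-free graph $G$ of average degree $D\ge3$ satisfies
\[
\alpha(G)\ge c\,\frac{\log D}{\log\log D}\sum_{v}\frac1{\max\{D^\epsilon,d(v)\}}.
\]
\end{theorem}

Stronger results are known for graphs. For the triangle-free case see Shearer \cite{Sh91} and Martinsson and Steiner \cite{MS}. A recent preprint \cite{OAI} removes the factor $\log\log D$ from Shearer's bound, and \cite{DDMNS} gives a local form of that result.

\subsection{Linear Hypergraphs}

Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS} used the semi-random method to prove the bound $\Omega(n(\log D/D)^{1/t})$ for hypergraphs of girth at least $5$. Duke, Lefmann and R\"odl \cite{DLR} deduced it for linear hypergraphs with $k\ge3$, and \cite{DMS} builds on their theorem to obtain the next one.

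\begin{theorem}[\cite{DMS}]\label{lin}
For each $\epsilon\in(0,1)$ and $k\ge3$ there is $c>0$ such that every linear $k$-uniform hypergraph $H$ of average degree $D\ge1$ satisfies
\[
\alpha(H)\ge c\,(\log D)^{1/t}\sum_{v}\frac1{\max\{D^{\epsilon/t},d(v)^{1/t}\}}.
\]
\end{theorem}

There are now several alternatives to \cite{AKPSS}. Verstra\"ete and Wilson \cite{VW} analyse a weighted distribution on independent sets. Three other proofs adapt a random process of Martinsson and Steiner \cite{MS}. Dhawan \cite{Dh} controls it by entropy, weight thresholds and equalizing coin flips. Dhawan, Li, Methuku, Vo and Yuan \cite{DLMVY} use a second moment estimate. Yu and Zhang \cite{YZ} compare it with a modified process for each target vertex. These three papers bound the probability that each individual vertex is chosen, which is more than we need.

The earlier result closest to our Theorem \ref{weighted} is \cite[Theorem 1.1]{YZ}. We use the same weight update, which for graphs is due to \cite{MS}. Balancing entropy against edge weights goes back to Johansson \cite{Jo} and, for hypergraphs, to Frieze and Mubayi \cite{FM}. Related entropy estimates and potentials appear in \cite{Dh,KLW,PQX} and, we believe, in \cite{OAI}. The simplification here is to state one inequality for all weights and all edge sizes, so that a single update proves it by induction. There is then no process to follow, no bad event to bound and no change of measure.

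\medskip
Section \ref{sec:reduce} reduces the problem to bounded degree and proves Theorem \ref{ct}. Section \ref{sec:weighted} contains the weighted inequality, and Section \ref{sec:bounded} treats the bounded degree case. Theorems \ref{tf}, \ref{kr} and \ref{lin} are proved together in Section \ref{sec:main}. Section \ref{sec:exact}, which is independent of the others, reproves the main technical theorem of \cite{DMS}. Section \ref{sec:end} discusses the ranges of $\epsilon$ and $D$.

\section{A reduction to bounded degree and a proof of Theorem \ref{ct}}\label{sec:reduce}

The next lemma does the work of Sections 3 and 4 and the Appendix of \cite{DMS}. Bounds of this kind originate in \cite{CT}, and degree-dependent sampling is also used in \cite{Dh} to prove Theorem \ref{ct}.

\begin{lemma}\label{reduce}
Let $H$ be a $k$-uniform hypergraph, $k\ge2$, and let $A>0$ be real. There is $U\subseteq V$ such that $H[U]$ has maximum degree at most $A$ and
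\[
|U|\ge\frac12\sum_{v\in V}p_v,\qquad\text{where}\quad p_v=\left(\frac{A}{\max\{A,d(v)\}}\right)^{1/t}.
\]
\end{lemma}

\begin{proof}
Choose $U$ to maximize $A|U|-m(U)$. No vertex has degree more than $A$ in $H[U]$, since removing it would increase this quantity. Let $S$ contain each $v$ independently with probability $p_v$. By the AM--GM inequality and $d(v)p_v^t\le A$,
\[
\Ex[m(S)]=\sum_{e\in E}\prod_{v\in e}p_v\le\frac1k\sum_v d(v)p_v^k\le\frac A2\sum_v p_v .
\]
Hence $A|U|\ge A|U|-m(U)\ge\Ex[A|S|-m(S)]\ge\frac A2\sum_v p_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ct}]
Take $A=1/2$. Then $U$ is independent and $p_v\ge\frac12(d(v)+1)^{-1/t}$, so $c=1/4$ works.
\end{proof}

A reader willing to quote \cite{Sh83,Sh95,DLR}, as \cite{DMS} does, can now go directly to Section \ref{sec:main}. The next two sections prove what is needed from those papers.

\section{No triangles: A weighted inequality}\label{sec:weighted}

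Fix $\lambda>0$ and put $\phi(x)=x\min\{\lambda,\log(1/x)\}$ for $x>0$. For a hypergraph $H$ with positive vertex weights $w_v$, define
\[
\Phi(H,w)=\sum_{v\in V}\phi(w_v)-\sum_{e\in E}w(e),\qquad\text{where}\quad w(e)=\prod_{v\in e}w_v .
\]

\begin{theorem}\label{weighted}
Let $H$ be a linear hypergraph without triangles, not necessarily uniform. Then $2\lambda\,\alpha(H)\ge\Phi(H,w)$ for all positive weights $w$.
\end{theorem}

\begin{proof}
We use induction on $|V|$; both sides vanish when $V=\emptyset$. Take any vertex $u$, and put
\[
q=\exp(-w_u),\qquad N=\{v:\{u,v\}\in E\}.
\]
Rejecting or accepting $u$ leaves one of two smaller hypergraphs.
\begin{itemize}
\item $H_0=H[V\setminus\{u\}]$, with weights $w'_v=w_v/q$ for $v\in N$ and $w'_v=w_v$ otherwise.
\item $H_1$ has vertex set $V\setminus(N\cup\{u\})$, the weights $w$, and an edge $e\setminus\{u\}$ for each $e\in E$ disjoint from $N$.
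\end{itemize}
The edges of $H_1$ have size at least $2$, by the definition of $N$. Deleting or shrinking edges preserves linearity and creates no triangle, so the induction hypothesis applies to both hypergraphs. Clearly $\alpha(H)\ge\alpha(H_0)$. Also $\alpha(H)\ge1+\alpha(H_1)$, since adding $u$ to an independent set of $H_1$ gives an independent set of $H$. Averaging these bounds with coefficients $q$ and $1-q$, we get
\begin{equation}\label{step}
2\lambda\,\alpha(H)\ge2\lambda(1-q)+q\,\Phi(H_0,w')+(1-q)\,\Phi(H_1,w).
\end{equation}
We compare the right side with $\Phi(H,w)$ term by term.
\begin{enumerate}
\item[(i)] We have $2\lambda(1-q)\ge\phi(w_u)$, because $1-q\ge w_u/2$ if $w_u\le1$, and $\phi(w_u)<0$ otherwise.
\item[(ii)] A vertex $v\notin N\cup\{u\}$ contributes $\phi(w_v)$. A vertex $v\in N$ contributes
\[
q\,\phi(w_v/q)=w_v\min\{\lambda,\ \log(1/w_v)-w_u\}\ge\phi(w_v)-w_uw_v,
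\]
which accounts for both $v$ and the edge $\{u,v\}$. That edge survives in neither $H_0$ nor $H_1$.
\item[(iii)] An edge $e\ni u$ with $|e|\ge3$ misses $N$, by linearity. It survives only in $H_1$, and contributes $-(1-q)w(e)/w_u\ge-w(e)$.
\item[(iv)] An edge $e\not\ni u$ has at most one vertex in $N$, since there is no triangle. If it has one, it survives only in $H_0$, with weight $w(e)/q$. If it has none, it survives in both, with weight $w(e)$. Either way it contributes $-w(e)$.
\end{enumerate}
Thus the right side of \eqref{step} is at least $\Phi(H,w)$.
\end{proof}

\section{Bounded degree: The logarithmic gain}\label{sec:bounded}

We apply Theorem \ref{weighted} with equal weights, after removing triangles by sampling as in \cite{DLR}.

\begin{theorem}\label{bdlin}
Let $H$ be a triangle-free graph, or a linear $k$-uniform hypergraph with $k\ge3$. If $H$ has $n$ vertices and maximum degree at most $A$, where $A\ge(6t^2)^4$, then
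\[
\alpha(H)\ge\frac n4\left(\frac{\log A}{20\,tA}\right)^{1/t}.
\]
\end{theorem}

\begin{proof}
Put $\lambda=(\log A)/(20t)$ and $p=A^{-0.9/t}$, and define $x>0$ by $(xp)^tA=\lambda$. Then $x=\lambda^{1/t}\exp(-2\lambda)\le\exp(-\lambda)$, so $\phi(x)=\lambda x$.

Let $S$ contain each vertex independently with probability $p$, and let $T$ be the number of triangles in $H[S]$. Delete a vertex from each of them and give all remaining vertices of $S$ the weight $x$. By Theorem \ref{weighted},
\begin{equation}\label{sample}
2\lambda\,\alpha(H)\ge\lambda x\,(|S|-T)-x^k\,m(S).
\end{equation}
A triangle has $3t$ vertices. It is determined by its corners, which are a vertex and two of its at most $tA$ neighbors. So for $k\ge3$,
\[
\Ex[T]\le n(tA)^2p^{3t}=pn\,t^2A^{-0.7+0.9/t}\le pn\,t^2A^{-1/4}\le pn/6,
\]
while $T=0$ for $k=2$. In both cases $\Ex[T]\le(\frac12-\frac1k)pn$. Also $x^k\,\Ex[m(S)]\le(xp)^kAn/k=\lambda xpn/k$. Taking expectations in \eqref{sample} gives $2\lambda\,\alpha(H)\ge\lambda xpn/2$, which is the stated bound.
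\end{proof}

For $K_r$-free graphs we include Shearer's argument \cite{Sh95}, arranged as in Alon \cite{Al}; nothing in it is new. It uses the Erd\H{o}s--Szekeres bound \cite{ES}: a $K_r$-free graph with independence number $a$ has fewer than $\binom{a+r-1}{r-1}\le(a+1)^{r}$ vertices.

\begin{theorem}[Shearer \cite{Sh95}]\label{bdkr}
For each $r\ge4$ there is $c>0$ such that, for all sufficiently large $A$, every $K_r$-free graph $G$ with $n$ vertices and maximum degree at most $A$ satisfies
\[
\alpha(G)\ge c\,\frac{n\log A}{A\log\log A}.
\]
\end{theorem}

\begin{proof}
Let $I$ be a uniformly random independent set of $G$. Let $N[v]$ be the closed neighborhood of $v$, and put $X_v=A\,|I\cap\{v\}|+|I\cap N[v]|$. Since $\sum_vX_v\le(2A+1)\alpha(G)$, it suffices to show that $\Ex[X_v]=\Omega(\log A/\log\log A)$ for each $v$.

Condition on $J=I\setminus N[v]$, and let $F\ni v$ be the set of vertices of $N[v]$ with no neighbor in $J$. Then $I\cap N[v]$ is uniform among the independent subsets of $F$. Write their number as $2^z$, with $z\ge1$ real. Exactly one of them contains $v$. Since $\alpha(G[F])\le z$, we have $|F|+1\le(z+1)^r$. Put $s=(z-1)/(r\log_2(z+1))$. At most $(|F|+1)^s\le2^{z-1}$ subsets of $F$ have size at most $s$, so
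\[
\Ex[X_v\mid J]\ge A\,2^{-z}+\frac{z-1}{2r\log_2(z+1)}.
\]
If $z\le\frac12\log_2A$, the first term is at least $\sqrt A$. Otherwise the second term, which increases with $z$, is $\Omega(\log A/\log\log A)$.
\end{proof}

\section{Degree sequence bounds for $K_r$-free graphs and linear hypergraphs}\label{sec:main}

\begin{proof}[Proofs of Theorems \ref{tf}, \ref{kr} and \ref{lin}]
Call the given graph or hypergraph $H$. Let $g(x)=(\log x)^{1/t}$ for Theorems \ref{tf} and \ref{lin}, and $g(x)=\log x/\log\log x$ for Theorem \ref{kr}. Put $A=D^\epsilon\ge1$ and take $U$ from Lemma \ref{reduce}. We claim that
\begin{equation}\label{last}
\alpha(H[U])\ge c'\,g(D)\,\frac{|U|}{A^{1/t}},
\end{equation}
where $c'>0$ depends only on $\epsilon$ and on $k$ or $r$. Let $A_0\ge3$ be a constant large enough for Theorem \ref{bdlin} or \ref{bdkr}, whichever applies to $H[U]$. If $A\ge A_0$, that theorem gives \eqref{last}, since $g(A)\ge\epsilon\,g(D)$. If $A<A_0$, then $D$ and $g(D)$ are bounded, and greedy coloring gives $\alpha(H[U])\ge|U|/(A_0+1)$. This proves the claim. By \eqref{last} and the lower bound on $|U|$,
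\[
\alpha(H)\ge\alpha(H[U])\ge\frac{c'}2\,g(D)\sum_{v\in V}\frac1{\max\{D^\epsilon,d(v)\}^{1/t}}.\qedhere
\]
\end{proof}

\section{Linearity: A recursion for backward edges}\label{sec:exact}

In an ordering of $V$, an edge is \emph{backward} for $v$ if $v$ is its last vertex. The argument of \cite{DMS} rests on the following formula. We have not needed it, but it too has a short proof.

\begin{theorem}[{\cite[Theorem 4.1]{DMS}}]
Let $v$ have degree $d$ in a linear $k$-uniform hypergraph, and let $A\ge1$ be an integer. Let $P_d$ be the probability that, in a uniformly random ordering, at most $A-1$ edges are backward for $v$. Then $P_d=1$ for $d<A$, and for $d\ge A$,
\[
P_d=\prod_{j=A}^d\frac{tj}{tj+1}=\frac{tA}{tA+1}\binom dA\bigg/\binom{d+1/t}{d-A}.
\]
\end{theorem}

\begin{proof}
The edges through $v$ are disjoint apart from $v$, so the probability depends only on $d$, $t$ and $A$. The case $d<A$ is clear. For $d\ge A$, condition on which of the $td+1$ vertices of these edges comes last. If it is $v$, then all $d$ edges are backward and the event fails. Otherwise the one edge containing it is not backward, and the vertices of the other $d-1$ edges, together with $v$, are still in uniformly random order. Hence $P_d=\frac{td}{td+1}P_{d-1}$, which gives the product. The quotient of binomial coefficients equals $\prod_{j=A+1}^d j/(j+1/t)$, which gives the second form.
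\end{proof}

\section{Concluding Remarks}\label{sec:end}

The statements in \cite{DMS} allow $\epsilon=0$, but the closing remarks there point out that this case fails. One example covers all three theorems. The axis-parallel lines of the grid $\{1,\dots,k\}^{2j}$ form a $2j$-regular linear $k$-uniform hypergraph, which is a bipartite graph when $k=2$. Double the number of vertices by adding isolated ones. Then $D=j$, and with $\epsilon=0$ each bound is at least $c\,g(j)|V|/2$. This exceeds $|V|$ for large $j$.

The conditions on $D$ lose nothing either. For $D<1$ the bounds of Theorems \ref{tf} and \ref{lin} are negative or undefined. The same holds in Theorem \ref{kr} for $D\le\exp(1)$, and our proof works with $3$ replaced by any constant greater than $\exp(1)$. Some such constant is needed. Disjoint unions of copies of $C_4$ and $K_{3,3}$ attain every rational $D\in[2,3]$ and make the sum at least $|V|/3$, while $\log D/\log\log D\to\infty$ as $D$ decreases to $\exp(1)$.

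\end{document}
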